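\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Tails of Contact Forces in the Force Network Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The force network ensemble is the uniform distribution on the balanced, non-tensile contact forces of a fixed packing of balls. We prove that a single force has the conjectured tail $\exp(-\Theta(t^{d/(d-1)}))$ for the frictionless triangular and face-centred cubic packings and their analogues in every dimension $d$. With Coulomb friction $\mu$, the triangular packing keeps its Gaussian tail exactly when $\mu\le\sqrt3$, and we find the exponent in closed form above this threshold. Finally, hyperstatic periodic frictionless packings with no straight chain of balls have a tail exponent strictly larger than $d/(d-1)$ at fixed pressure.
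\end{abstract}

\maketitle

When a packing of hard grains is compressed, some contacts carry forces far above the average. How often this happens has been debated since the early measurements~\cite{Liu,MJN}. A standard model for the question is the force network ensemble of Snoeijer, Vlugt, van Hecke and van Saarloos~\cite{SVHS}, which freezes the packing and picks the forces uniformly from the polytope of all equilibrium configurations. Simulations and a maximum entropy heuristic led to the conjecture that in dimension $d$ the tail of a force has the form $\exp(-t^{d/(d-1)})$~\cite{EEHSV,TEV,TSVH}. In the plane this is a Gaussian tail, which was predicted to persist under changes of the contact network and for every finite friction coefficient. We prove the conjecture for the basic frictionless lattices, and show that in general it fails in both directions.

Consider a packing of balls in $\R^d$, $d\ge2$, which is invariant under a lattice $\Lambda$ and has finitely many balls per cell. If the balls centred at $x$ and $y$ touch, let $u=(y-x)/|y-x|$. Without friction, the first exerts on the second a force
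\[
F_{xy}=N_{xy}u,\qquad N_{xy}=N_{yx}\ge0.
\]
We consider friction only for the triangular packing of discs of diameter $1$. There, with $J$ the rotation by $\pi/2$ and $0<\mu<\infty$,
\[
F_{xy}=N_{xy}u+T_{xy}Ju,\qquad T_{xy}=T_{yx},\qquad |T_{xy}|\le\mu N_{xy}.
\]
The forces are \emph{balanced} if $\sum_yF_{xy}=0$ for every $x$ and, with friction, also $\sum_yT_{xy}=0$. The \emph{stress} of an $n\Lambda$-periodic configuration is the matrix $n^{-d}\sum F_{xy}(y-x)^T$, summed over contacts modulo $n\Lambda$. A matrix $\sigma$ is \emph{admissible} if it is the stress of a balanced $\Lambda$-periodic configuration satisfying all the inequalities strictly. The ensemble $P_{n,\sigma}$ is the uniform distribution on the polytope of balanced $n\Lambda$-periodic configurations with stress $\sigma$.

We write $N$ for the normal force at any one contact. The letters $c,C$ denote positive constants which may depend on the packing, on $\mu$ and on $\sigma$, but not on $n$ or $t$.

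Our first result concerns the lattice packing $\Lambda=A_d$, whose contact vectors are proportional to $\varepsilon_i-\varepsilon_j$ for the standard basis $\varepsilon_1,\dots,\varepsilon_{d+1}$. It is the triangular packing when $d=2$ and the face-centred cubic packing when $d=3$.

\begin{maintheorem}\label{t:lattice}
For the frictionless packing $A_d$, any admissible $\sigma$ and all $n,t\ge C$,
\[
P_{n,\sigma}(N>t)\le\exp\big(-ct^{d/(d-1)}\big).
\]
If moreover $t\le cn^{d-1}$, then
\[
P_{n,\sigma}(N>t)\ge\exp\big(-Ct^{d/(d-1)}\big).
\]
\end{maintheorem}

The range of $t$ is optimal up to a constant, since the proof shows that $N\le Cn^{d-1}$ always. The stress need not be isotropic.

Friction produces a transition. For $\mu>\sqrt3$ define angles $0<\beta<\alpha<\pi/2$ by
\[
\cot\alpha=\frac{\sqrt3(3\mu^2-1)-8\mu}{\sqrt{(\mu^2-3)(9\mu^2+5)}},\qquad
\cot\beta=\frac{\sqrt3(3\mu^2-1)+8\mu}{\sqrt{(\mu^2-3)(9\mu^2+5)}},
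\]
and set
\[
b(\mu)=\frac{2\alpha}{\alpha+\beta}\in(1,2).
\]

\begin{maintheorem}\label{t:friction}
Consider the triangular packing with friction coefficient $\mu$ and any admissible $\sigma$.
\begin{enumerate}
\item[(i)] If $\mu\le\sqrt3$, both bounds of Theorem~\ref{t:lattice} hold with $d=2$.
\item[(ii)] If $\mu>\sqrt3$, then for every $\epsilon>0$ there is $t_0$ such that for $n\ge t\ge t_0$,
\[
\exp\big(-t^{b(\mu)+\epsilon}\big)\le P_{n,\sigma}(N>t)\le\exp\big(-t^{b(\mu)-\epsilon}\big).
\]
\end{enumerate}
\end{maintheorem}

The exponent $b(\mu)$ tends to $2$ as $\mu\downarrow\sqrt3$ and to $1$ as $\mu\to\infty$. For example $b(2)\approx1.72$, $b(3)\approx1.44$ and $b(10)\approx1.13$.

The geometry of the packing can move the exponent in the other direction. A packing is \emph{hyperstatic} if the mean number of contacts of a ball exceeds $2d$. A \emph{straight chain} is a doubly infinite sequence of touching balls with collinear centres. Let $P_n$ be the ensemble at fixed pressure, in which we require only that the stress have trace $1$.

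\begin{maintheorem}\label{t:periodic}
Consider any hyperstatic periodic frictionless packing which carries balanced $\Lambda$-periodic forces that are all positive. Then for $n,t\ge C$,
\[
P_n(N>t)\le\exp(-ct^b)
\]
with $b=d/(d-1)$. If the packing has no straight chain, this holds with some $b>d/(d-1)$.
\end{maintheorem}

For example, place equal discs at the vertices of the snub square tiling $3.3.4.3.4$. Each disc has five contacts, no two of them opposite. Forces $1$ on the sides of the squares and $\sqrt3-1$ on the other edges are balanced. So this planar packing has a tail thinner than any Gaussian. Hyperstaticity cannot be dropped: in the square packing the forces are constant along rows and columns and are asymptotically exponential.

All three theorems also apply to the pressure $\sum_yN_{xy}$ on a ball, which is a sum of boundedly many forces. The constants in Theorem~\ref{t:periodic} depend on the cell, and we make no claim about aperiodic packings.

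Section~\ref{s:back} reviews earlier work. Section~\ref{s:polytope} proves two estimates for uniform points of polytopes. Section~\ref{s:frictionless} uses them to reduce tail bounds to deterministic questions of statics, and answers these questions for Theorems~\ref{t:lattice} and~\ref{t:periodic}. Section~\ref{s:friction} treats friction, where the exponent comes from a conformal map between two sectors.

\section{Background}\label{s:back}

We describe the predictions for the ensemble, its relation to hives, and the sources of the tools that we use.

\subsection{Force distributions in granular matter}
Early experiments~\cite{Liu,MJN} and the scalar $q$-model~\cite{CLMNW} gave exponential tails. The force network ensemble keeps vector force balance, and simulations show a faster decay. Tighe, Socolar, Schaeffer, Mitchener and Huber~\cite{TSSMH} studied the triangular lattice and introduced the wheel moves used in Section~\ref{s:root}. Van Eerd, Ellenbroek, van Hecke, Snoeijer and Vlugt~\cite{EEHSV} followed the density down to about $10^{-45}$ by umbrella sampling. The review~\cite{TSVH} reports exponents $2.0\pm0.1$ for the triangular lattice and $1.6\pm0.1$ for the face-centred cubic lattice.

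Tighe, van Eerd and Vlugt~\cite{TEV} explained the planar exponent by maximizing entropy subject to conservation of the area of the Maxwell--Cremona tiling, with correlations neglected. They predicted Gaussian tails for the pressure at every finite friction coefficient. An analogous conservation of volume would give $d/(d-1)$~\cite{TEV,TSVH}. The use of the area constraint with friction was questioned in~\cite{BHDC}. We know of no earlier rigorous bound beyond the exponential one that follows from log-concavity.

\subsection{Hives}
Balanced forces on the frictionless triangular lattice are the second differences of a discrete convex function. The polytope is therefore that of hives with periodic Hessian, studied by Narayanan~\cite{Nar}. That paper and the recent~\cite{Hive} concern the macroscopic shape of a random hive and its surface tension. In this language, Theorem~\ref{t:lattice} gives the tail of a single second difference.

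\subsection{Uniform points of polytopes}
Barvinok~\cite{Bar} transferred large deviation bounds from independent geometric variables to contingency tables. Chatterjee, Diaconis and Sly~\cite{CDS} transferred them from independent exponentials to the Birkhoff polytope, and used log-concavity and symmetry to bound the law of a fixed number of rows. Lemma~\ref{l:domination} is a comparison of this kind whose cost depends only on the coordinates involved. Its first inequality is a form of Minkowski's first inequality~\cite{Sch}. Lemma~\ref{l:center} uses the standard comparison between a log-concave density and its entropy; see~\cite{BM}.

\subsection{Statics}
The duality between non-negative stresses and expansive motions is classical in the theory of tensegrities~\cite{RW}. The potentials of Section~\ref{s:potential} are discrete Airy functions in the manner of Ball and Blumenfeld~\cite{BB}, written with Crouzeix--Raviart interpolation. The function $\phi$ of Lemma~\ref{l:fields} is an explicit instance of the homogeneous fundamental solutions of nonlinear elliptic equations studied in~\cite{ASS}. We prove what we need from these subjects.

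\section{Comparison with independent exponentials}\label{s:polytope}

Let $I$ be a finite set and $L\subset\R^I$ an affine subspace. For $y\in\R^I$ put $K(y)=\{f\in L:f\ge y\}$, with inequalities read coordinatewise. Assume that $K=K(0)$ is bounded and contains a point whose coordinates are all positive. Let $f$ be uniform on $K$ and let $m=Ef$. Volumes are taken in $L$.

\begin{lemma}\label{l:domination}
There is $\nu\in[0,\infty)^I$, invariant under every permutation of coordinates that preserves $L$, such that
\begin{align}
\Vol K(y)&\le\exp(-\nu\cdot y)\Vol K&&\text{for all }y\in\R^I,\label{e:mink}\\
\nu\cdot h&=\dim L&&\text{for all }h\in L,\label{e:euler}\\
E\exp\Big(\sum_e\lambda_e\nu_ef_e\Big)&\le\exp\Big(2\sum_e\lambda_e\Big)&&\text{for all }\lambda\in[0,\tfrac12]^I.\label{e:mgf}
\end{align}
\end{lemma}

\begin{proof}
For $0<s<1$ we have $K(sy+(1-s)y')\supset sK(y)+(1-s)K(y')$. By the Brunn--Minkowski inequality, $\log\Vol K(y)$ is concave. It is also non-increasing and finite near $0$, so it has a supergradient $-\nu$ at $0$ with $\nu\ge0$. This is~\eqref{e:mink}, and it is preserved when $\nu$ is averaged over the symmetries.

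If $h\in L$ and $|s|<1$, then $K(sh)=sh+(1-s)K$. Hence $\dim L\cdot\log(1-s)\le-s\,\nu\cdot h$. Letting $s\to0$ from both sides gives~\eqref{e:euler}.

Let $\rho_e$ be the measure on $[0,\infty)$ with $\rho_e([0,s])=\exp(\lambda_e\nu_es)$. By Fubini's theorem and~\eqref{e:mink}, the left side of~\eqref{e:mgf} equals
\[
\int P(f\ge y)\prod_e\rho_e(dy_e)\le\prod_e\int\exp(-\nu_es)\,\rho_e(ds)\le\prod_e\frac1{1-\lambda_e},
\]
and $(1-\lambda_e)^{-1}\le\exp(2\lambda_e)$.
\end{proof}

We will also use~\eqref{e:mink} with negative thresholds. If $\cA\subset K$ is measurable, $g$ is parallel to $L$ and $y\ge0$, then
\begin{equation}\label{e:relax}
\cA+g\subset K(-y)\setminus K\quad\Longrightarrow\quad 1+P(\cA)\le\exp(\nu\cdot y).
\end{equation}

For $B\subset I$ let $\cA_B=\{f\in K:|f_e-m_e|\le m_e/2\text{ for all }e\in B\}$.

\begin{lemma}\label{l:center}
For every $B\subset I$ we have $P(\cA_B)\ge5^{-|B|}$.
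\end{lemma}

\begin{proof}
For $e\in B$ let $Y_e=f_e/m_e-1+U_e$, where the $U_e$ are uniform on $[-\frac12,\frac12]$ and independent of each other and of $f$. Then $Y$ has mean $0$ and density
\[
\rho(y)=P\big(|f_e/m_e-1-y_e|\le\tfrac12\text{ for all }e\in B\big),
\]
which is log-concave by Brunn--Minkowski. Jensen's inequality gives $\log P(\cA_B)=\log\rho(0)\ge E\log\rho(Y)$. The right side is minus the entropy of $Y$. Each $Y_e+\frac32$ is non-negative with mean $\frac32$, so its entropy is at most that of an exponential variable with this mean, namely $1+\log\frac32<\log5$. Subadditivity of entropy finishes the proof.
\end{proof}

\section{Tails of force networks}\label{s:frictionless}

\subsection{Struts, motions and moves}
The following notation covers both models. A frictionless contact is a single \emph{strut} $e$, with $f_e=N_{xy}$ and $v_e=u$. A frictional contact consists of two struts $e^\pm$, with
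\[
v_{e^\pm}=u\pm\mu Ju,\qquad N_{xy}=f_{e^+}+f_{e^-},\qquad T_{xy}=\mu(f_{e^+}-f_{e^-}).
\]
In both cases the inequalities become $f\ge0$. Let $\cE$ be the set of struts, and call any $f\in\R^{\cE}$ a \emph{network}. For a strut between $x$ and $y$ put
\[
x_e=\tfrac12(x+y),\qquad\sigma_e=v_e(y-x)^T,\qquad\ell_e=\tr\sigma_e=|y-x|.
\]
The stress of an $n\Lambda$-periodic network is $\sigma(f)=n^{-d}\sum_{e\in\cE/n\Lambda}f_e\sigma_e$. It is symmetric if $f$ is balanced, because its antisymmetric part is proportional to the sum of the tangential forces.

A \emph{motion} $\xi=(X,\omega)$ assigns a vector $X(x)$ and a number $\omega(x)$ to every centre. Put
\[
D_e\xi=v_e\cdot(X(y)-X(x))\mp\tfrac\mu2(\omega(x)+\omega(y)),
\]
where the signs refer to $e^\pm$ and the last term is absent without friction. A network is balanced if and only if
\begin{equation}\label{e:work}
\sum_ef_eD_e\xi=0
\end{equation}
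for every finitely supported motion. For a periodic network we may equally test with all motions of the same period and sum over one period. The motion $(Ax,0)$ has $D_e\xi=\br{A,\sigma_e}$, where $\br{A,B}=\tr A^TB$.

A \emph{move} is a finitely supported balanced network $g$, with values of either sign. Testing with linear motions shows that $\sum g_e\sigma_e=0$. So adding the $n\Lambda$-periodization of a move, which we also denote by $g$, preserves both balance and stress.

Write $B_r=\{e:|x_e|\le r\}$ and $\br x=(1+|x|^2)^{1/2}$. Fix $c_0>0$ so that the struts of $B_{c_0n}$ are distinct modulo $n\Lambda$. By periodicity it is enough to study a fixed strut $e_0$, chosen from a finite list. Constants never depend on the radius $r$.

We apply Section~\ref{s:polytope} with $I=\cE/n\Lambda$. The vectors $m$ and $\nu$ are $\Lambda$-periodic. They depend on $n$, but
\begin{equation}\label{e:upper}
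m_e\le C,\qquad\nu_e\le C.
\end{equation}
The first bound holds because $\sum_{\cE/\Lambda}\ell_em_e$ is the prescribed trace. The second follows from~\eqref{e:euler}, with $h$ a fixed positive $\Lambda$-periodic network in $L$, since $\dim L\le Cn^d$.

\subsection{Criteria for tail bounds}
Let $0<a<d$. We say that a motion $\xi$ \emph{opens $e_0$ with exponent $a$} if
\[
D_e\xi\ge0\ \text{ for all }e,\qquad D_{e_0}\xi>0,\qquad|\xi(x)|\le C\br x^{1-a}.
\]

\begin{lemma}\label{l:upper}
Suppose that some motion opens $e_0$ with exponent $a$, and that
\begin{equation}\label{e:ldp}
P\Big(\sum_{e\in B_r}f_e>s\Big)\le\exp(Cr^d-cs)\qquad\text{for }s>0,\ C\le r\le c_0n.
\end{equation}
Then $P(f_{e_0}>t)\le\exp(-ct^{d/(d-a)})$ for $n,t\ge C$.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ equal $1$ for $|x|\le r/4$, vanish for $|x|\ge r/2$, and have Lipschitz constant $4/r$. For large $r$, the difference $D_e(\chi\xi)-\chi(x_e)D_e\xi$ vanishes unless $r/5\le|x_e|\le r$, and there it is $O(r^{-a})$. Applying~\eqref{e:work} to $\chi\xi$, we get for every balanced $f\ge0$
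\begin{equation}\label{e:growth}
f_{e_0}D_{e_0}\xi\le\sum_e\chi(x_e)f_eD_e\xi\le Cr^{-a}\sum_{e\in B_r}f_e.
\end{equation}
Therefore $P(f_{e_0}>t)\le\exp(Cr^d-cr^at)$ for $C\le r\le c_0n$. Take $r=(\eta t)^{1/(d-a)}$ with $\eta$ a small constant. Then $r^at=r^d/\eta$, which proves the claim if $r\le c_0n$.

At radius $c_0n$ the sum in~\eqref{e:growth} is at most $Cn^d$, so $f_{e_0}\le Cn^{d-a}$ always. If $r>c_0n$ and $\eta$ is small, the event is therefore empty.
\end{proof}

\begin{lemma}\label{l:lower}
Suppose that $m_e\ge c$ for all $e$, and that for every large $r$ there is a move $g$ supported in $B_{Cr}$ with $g\ge-C$ and $g_{e_0}\ge r^{d-a}$. Then $P(f_{e_0}>t)\ge\exp(-Ct^{d/(d-a)})$ for $C\le t\le cn^{d-a}$.
\end{lemma}

\begin{proof}
Choose a constant $\eta>0$ with $\eta g\ge-m/2$, and choose $r$ with $\eta r^{d-a}=2t$. In the stated range of $t$, the set $B=B_{Cr}$ lies in $B_{c_0n}$. The translate $\cA_B+\eta g$ is contained in $K\cap\{f_{e_0}>t\}$. It has the same volume as $\cA_B$, and $P(\cA_B)\ge\exp(-Cr^d)$ by Lemma~\ref{l:center}.
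\end{proof}

The probabilistic hypotheses of both lemmas follow from a supply of moves.

\begin{lemma}\label{l:isolate}
Suppose that for every strut $e$ and every $\delta>0$ there is a move $g$ with $g_e=-1$ and with $g\ge-\delta$ on all struts that are not $\Lambda$-translates of $e$. Then for $n\ge C$ we have $m_e\ge c$ and $\nu_e\ge c$ for all $e$, and~\eqref{e:ldp} holds.
\end{lemma}

\begin{proof}
Fix $e$ and a move with $g_e=-1$. For $s>0$, the set $\{f\in K:f_e<s\}+sg$ lies in $K(-s|g|)\setminus K$. By~\eqref{e:relax} and~\eqref{e:upper}, $P(f_e<s)\le\exp(Cs)-1$. Taking $s$ small bounds $m_e$ from below. Thus $c_1\le m\le C_1$ for constants $c_1,C_1>0$.

Now take the move $g$ given by $\delta=c_1/(4C_1)$, and let $B$ be its support. On $\cA_B+2C_1g$ the coordinate $e$ is negative, while the coordinates that are not translates of $e$ are non-negative. So~\eqref{e:relax} applies with $y=2C_1|g|$ on the translates of $e$ and $y=0$ elsewhere. Since $\nu$ is $\Lambda$-periodic, Lemma~\ref{l:center} gives $1+5^{-|B|}\le\exp(C\nu_e)$. Hence $\nu_e\ge c$.

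Finally,~\eqref{e:ldp} follows from Markov's inequality and~\eqref{e:mgf}, with $\lambda=\frac12$ on $B_r$ and $\lambda=0$ elsewhere.
\end{proof}

Without friction, every strut of every packing is opened with exponent $1$. Indeed, if $u$ is the direction of $e_0$, we may translate a half-space:
\begin{equation}\label{e:half}
X(x)=u\,\mathbf 1\{u\cdot x>u\cdot x_{e_0}\}.
\end{equation}
Then $D_e\xi>0$ if $e$ has exactly one end in the half-space, and $D_e\xi=0$ otherwise.

\subsection{The lattices $A_d$}\label{s:root}
For the lower bound we concentrate force one dimension at a time.

\begin{lemma}\label{l:line}
In the frictionless triangular packing, fix a line of contacts and a centre $x_0$ on it. For every $r\ge1$ there is a move $g$, supported within distance $Cr$ of $x_0$, such that $|g|\le C$ off the line, $g\ge0$ on the line, and $g=2r$ on the contacts of the line within distance $r$ of $x_0$.
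\end{lemma}

\begin{proof}
For a finitely supported function $h$ on the centres, put
\[
g_{xy}=h(z)+h(z')-h(x)-h(y),
\]
where $z,z'$ are the common neighbours of $x$ and $y$. If $h$ is the indicator of one centre, then $g$ is $-1$ on the six spokes and $+1$ on the six rim edges around it. This is the wheel move, which is balanced. By linearity $g$ is always a move.

Take $x_0=0$, and let $j(x)$ be the linear function that numbers the rows parallel to the given line, which is row $0$. Let $\chi\ge0$ be smooth, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. Put $h(x)=r|j(x)|\chi(x/r)$.

For a contact off the line, the rhombus $xzyz'$ lies in $\{j\ge0\}$ or in $\{j\le0\}$. On each of these half-planes $h$ has second derivatives bounded uniformly in $r$. Since $z+z'=x+y$, we get $|g_{xy}|\le C$. On the line, $g_{xy}=r\chi(z/r)+r\chi(z'/r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lattice}]
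Scale the balls to have diameter $1$. Every contact of $A_d$ lies in a planar triangular sublattice, and the contacts on a line are translates of each other. So the moves $-g/(2r)$ from Lemma~\ref{l:line}, with $r$ large, satisfy the hypothesis of Lemma~\ref{l:isolate}. The upper bound now follows from~\eqref{e:half} and Lemma~\ref{l:upper} with $a=1$.

For the lower bound we construct the moves required by Lemma~\ref{l:lower} with $a=1$. The symmetries of $A_d$ act transitively on contacts and send moves to moves. So we may let $e_0$ be the contact at the origin in direction $\varepsilon_1-\varepsilon_2$. View $A_k$ as the sublattice using the first $k+1$ coordinates. We claim that for $2\le k\le d$ and $r\ge1$ there is a move $g^k$, supported on the contacts of $A_k$ in $B_{C_kr}$, with
\[
g^k\ge-C_k,\qquad g^k_{e_0}\ge r^{k-1}.
\]
Here $C_k\ge1$ is a constant. The case $k=2$ is Lemma~\ref{l:line}.

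Suppose $g^k$ is given, with $k<d$. Consider each line of contacts in $A_k$ that contains a contact in the support of $g^k$. If its direction is $\varepsilon_i-\varepsilon_j$ with $i<j$, take the triangular sublattice through it with second direction $\varepsilon_i-\varepsilon_{k+2}$. This plane meets $A_k$ only in the line. Apply Lemma~\ref{l:line} in the plane, with radius $3C_kr$ and with $x_0$ an endpoint of a contact of the line that lies in the support of $g^k$.

Let $G$ be the sum of all these moves. For fixed $i,j$ the planes are parallel and distinct, so each contact lies in at most $\binom{k+1}2$ of the planes. Hence $G\ge-C$ everywhere. Also $G\ge0$ on $A_k$, and $G\ge C_kr$ on the support of $g^k$. Therefore $g^{k+1}=rg^k+G$ has the required properties. The case $k=d$ completes the proof.
\end{proof}

\subsection{General periodic packings}
For either model define
\begin{align*}
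\cC&=\{\sigma(f):f\ge0\text{ is balanced and $\Lambda$-periodic}\},\\
\cO&=\{A\in\R^{d\times d}:\br{A,\sigma}>0\text{ for all }\sigma\in\cC\setminus\{0\}\}.
\end{align*}
The cone $\cC$ is polyhedral and its section of trace $1$ is compact. So $\cO$ is an open convex cone. The next lemma turns a vector field on $\R^d$ into a motion of the packing.

\begin{lemma}\label{l:discretize}
Let $X:\R^d\to\R^d$ be smooth, with $|\nabla^iX(x)|\le C\br x^{1-a-i}$ for $i=0,1,2$. Suppose that $A(x)=\br x^a\nabla X(x)$ stays in a compact subset of $\cO$. Then some motion opens every strut with exponent $a$.
\end{lemma}

\begin{proof}
For each $A\in\cO$ there is a $\Lambda$-periodic motion $w$ with
\begin{equation}\label{e:corrector}
\br{A,\sigma_e}+D_ew>0\qquad\text{for all }e.
\end{equation}
Otherwise the affine space of left sides in $\R^{\cE/\Lambda}$ misses the open positive orthant. Separation then gives a non-zero $f\ge0$ that is orthogonal to every $Dw$ and has $\br{A,\sigma(f)}\le0$. Such an $f$ is balanced and its stress has positive trace, which contradicts $A\in\cO$.

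Condition~\eqref{e:corrector} is open in $A$ and convex in $w$. By a partition of unity we may choose $w=w_A$ to depend smoothly on $A\in\cO$. For a large constant $R$ put
\[
\xi(x)=\big(RX(x/R),0\big)+\br{x/R}^{-a}w_{A(x/R)}(x).
\]
The map $z\mapsto w_{A(z)}$ is bounded and has bounded derivative. With $z=x_e/R$, Taylor's theorem gives
\[
D_e\xi=\br z^{-a}\Big(\br{A(z),\sigma_e}+D_ew_{A(z)}+O(1/R)\Big)
\]
uniformly in $e$. By compactness this is positive for all $e$ once $R$ is large. The bound $|\xi(x)|\le C\br x^{1-a}$ is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:periodic}]
We first verify~\eqref{e:ldp}. Individual $\nu_e$ may now vanish, so we use them on average. Hyperstaticity says that a cell has more contacts than balance equations. Hence $\dim L\ge n^d-1$, and $\gamma=n^{-d}\dim L$ lies in $[\frac12,C]$ for $n\ge2$.

By~\eqref{e:euler}, $\nu-\gamma\ell$ is orthogonal to every element of $L$. The linear span of $L$ consists of all balanced $n\Lambda$-periodic networks, and in particular contains the $\Lambda$-periodic ones. Since $\nu-\gamma\ell$ is itself $\Lambda$-periodic, it follows that
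\begin{equation}\label{e:nu}
\nu_e=\gamma\ell_e+D_ew
\end{equation}
for a $\Lambda$-periodic motion $w$. The matrix of this finite linear system does not depend on $n$, so by~\eqref{e:upper} we may take $|w|\le C$.

Let $\chi(x)=\exp(-\operatorname{dist}(x,n\Lambda)/r)$. Then $D_e(\chi w)=\chi(x_e)(D_ew+O(1/r))$. Apply~\eqref{e:work} to the $n\Lambda$-periodic motion $\chi w$ and use~\eqref{e:nu}. For $f\in K$ and $C\le r\le c_0n$ we get
\[
\sum_{e\in I}\chi(x_e)\nu_ef_e=\sum_{e\in I}\chi(x_e)\big(\gamma\ell_e+O(1/r)\big)f_e\ge c\sum_{e\in B_r}f_e.
\]
Also $\sum_{e\in I}\chi(x_e)\le Cr^d$. So~\eqref{e:mgf} with $\lambda_e=\chi(x_e)/2$ proves~\eqref{e:ldp}. The first assertion follows from~\eqref{e:half} and Lemma~\ref{l:upper}.

Now suppose there is no straight chain. All matrices in $\cC$ are positive semidefinite. If some $\sigma(f)\in\cC$ had rank one, all contacts with $f_e>0$ would be parallel, and balance would extend any of them to a straight chain. By compactness there is thus $\delta\in(0,1)$ such that the largest eigenvalue of each $\sigma\in\cC$ is at most $(1-\delta)\tr\sigma$.

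Choose $1<a<\min\{d,(1-\delta)^{-1}\}$ and let $X(x)=\br x^{-a}x$. Then
\[
\br x^a\nabla X(x)=\mathrm{Id}-a\br x^{-2}xx^T
\]
lies in the compact set $\{\mathrm{Id}-avv^T:|v|\le1\}\subset\cO$. Lemmas~\ref{l:discretize} and~\ref{l:upper} give the bound with $b=d/(d-a)>d/(d-1)$.
\end{proof}

Theorem~\ref{t:periodic} also holds for $P_{n,\sigma}$ with $\sigma=\mathrm{Id}/d$ if the packing has a group of symmetries whose linear parts preserve $\Lambda$ and act irreducibly, as the snub square packing does. Averaging a symmetric matrix over this group gives a multiple of the identity, so $\sigma$ is admissible. By~\eqref{e:euler}, the value of $\nu\cdot f$ on balanced networks depends only on $\sigma(f)$. By the invariance of $\nu$ it then depends only on $\tr\sigma(f)$. This gives~\eqref{e:nu}, now with $\dim L\ge n^d-d^2$, and the rest of the proof is unchanged.

\section{Friction}\label{s:friction}

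In this section the packing is triangular. Let $u_k$ be the unit vector at angle $2\pi k/3$, with $k$ read modulo $3$. A $\Lambda$-periodic network is given by its values $N_k,T_k$ on the contacts parallel to $u_k$. It is balanced exactly when $T_0+T_1+T_2=0$.

\subsection{Potentials}\label{s:potential}
A \emph{potential} is a real function $\psi$ on the contact points, which are the midpoints of the lattice edges. To each lattice triangle associate the affine function agreeing with $\psi$ at its three midpoints. For an edge from $x$ to $y$, let $\psi_{xy}$ be the function of the triangle on its left minus that of the triangle on its right, and set
\[
F_{xy}=-J\nabla\psi_{xy}.
\]
Call this network $g^\psi$. Since $\psi_{xy}$ vanishes at the midpoint of the edge, $\psi_{xy}(x)=T_{xy}/2$. The sum of the $\psi_{xy}$ over the six neighbours of $x$ telescopes to zero. Taking its gradient and its value at $x$ shows that $g^\psi$ is balanced.

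Write $\Delta_j\psi(x)=\psi(x+u_j/2)+\psi(x-u_j/2)-2\psi(x)$. At a contact parallel to $u_k$, computing the two gradients gives
\begin{equation}\label{e:NT}
N=\tfrac2{\sqrt3}(\Delta_{k+1}+\Delta_{k+2})\psi,\qquad T=2(\Delta_{k+1}-\Delta_{k+2})\psi.
\end{equation}

For a symmetric matrix $H$ and $\theta\in\R^3$, consider the potential equal to $\frac12x^THx+\theta_k$ at the contacts parallel to $u_k$. Denote its network by $g(H,\theta)$.

\begin{lemma}\label{l:quadratic}
The network $g(H,\theta)$ is $\Lambda$-periodic and has stress $\frac{\sqrt3}2JHJ^T$. Every balanced $\Lambda$-periodic network is of this form.
\end{lemma}

\begin{proof}
Put $H_k=u_k^THu_k$. By~\eqref{e:NT},
\begin{align*}
N_k&=\tfrac1{2\sqrt3}(H_{k+1}+H_{k+2})+\tfrac4{\sqrt3}(\theta_{k+1}+\theta_{k+2}-2\theta_k),\\
T_k&=\tfrac12(H_{k+1}-H_{k+2})+4(\theta_{k+2}-\theta_{k+1}).
\end{align*}
The stress $\sigma$ of any $\Lambda$-periodic network satisfies
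\begin{equation}\label{e:stress}
(Ju_k)^T\sigma Ju_k=\tfrac34(N_{k+1}+N_{k+2})-\tfrac{\sqrt3}4(T_{k+1}-T_{k+2}).
\end{equation}
For $g(H,\theta)$ the right side is $\frac{\sqrt3}2H_k$. These three values determine a symmetric matrix, which proves the first statement.

Given a balanced $\Lambda$-periodic network, choose $H$ to match its stress. Since its $T_k$ sum to zero, we can then choose $\theta$ to match them. By~\eqref{e:stress} the $N_k$ match as well.
\end{proof}

Moves are obtained by cutting off potentials. Say that $\psi$ has \emph{order} $s$ if $|\psi(x)|\le C\br x^s$ and $|\psi(x+u_j)-\psi(x)|\le C\br x^{s-1}$ for all $j$. Suppose this holds, and let $\chi$ be smooth with $|\nabla^i\chi(x)|\le\delta\br x^{-i}$ for $i=1,2$. Expanding $\chi$ about $x_e$ in~\eqref{e:NT} gives
\begin{equation}\label{e:cutoff}
g^{\chi\psi}_e=\chi(x_e)g^\psi_e+O\big(\delta\br{x_e}^{s-2}\big).
\end{equation}
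The error is zero if $\chi$ is constant within distance $1$ of $x_e$.

\begin{lemma}\label{l:fricisolate}
The hypothesis of Lemma~\ref{l:isolate} holds for every $\mu>0$.
\end{lemma}

\begin{proof}
Given $e$, choose a strut $e'$ with the same sign on a contact in another direction. The network equal to $-1$ on the translates of $e$, to $1$ on the translates of $e'$ and to $0$ elsewhere is balanced. By Lemma~\ref{l:quadratic} it has a potential $\psi$ of order $2$.

Let $\chi(x)=\eta(\log|x|/\log R)$, where $\eta\ge0$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then~\eqref{e:cutoff} applies with $\delta=O(1/\log R)$. For large $R$, the move $g^{\chi\psi}$ equals $-1$ at $e$ and is at least $-C/\log R$ off the translates of $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:friction}(i)]
By Lemma~\ref{l:fricisolate}, $m\ge c$ and~\eqref{e:ldp} holds. A frictionless move becomes a frictional one if its value at each contact is placed on both struts. So Lemmas~\ref{l:line} and~\ref{l:lower} give the lower bound.

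For the upper bound, let $v$ be a unit vector at angle $\pi/6$ to the direction of the contact of $e_0$, on a side for which $v\cdot v_{e_0}>0$. Take $X(x)=v\,\mathbf 1\{v\cdot x>v\cdot x_{e_0}\}$ and $\omega=0$. The vector $v$ is perpendicular to a lattice direction. So any contact entering the half-space has a direction $u$ with $u\cdot v=\sqrt3/2$ and $|Ju\cdot v|=1/2$. Its struts satisfy $D_e\xi\ge(\sqrt3-\mu)/2\ge0$. Thus $e_0$ is opened with exponent $1$. Apply Lemma~\ref{l:upper} to each of the two struts of the given contact.
\end{proof}

\subsection{The cone of stresses}
From now on $\mu>\sqrt3$. We write $\cC_\mu$ for $\cC$ when the coefficient matters, and identify $\R^2$ with $\mathbb C$. For a symmetric matrix of positive trace put
\[
\zeta(\sigma)=\frac{\sigma_{11}-\sigma_{22}+2i\sigma_{12}}{\tr\sigma}.
\]

A $\Lambda$-periodic network is balanced when its three values on the $+$ struts and its three values on the $-$ struts have the same sum. The non-negative ones are therefore generated by those equal to $1$ on the $+$ struts in one direction $u_j$ and on the $-$ struts in one direction $u_k$, and to $0$ elsewhere. Such a generator has
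\[
\zeta=\tfrac12\big(u_j^2+u_k^2+i\mu(u_j^2-u_k^2)\big).
\]
These nine points are the cube roots of unity multiplied by $1$, $p$ and $-q$, where
\[
p=\frac{\sqrt3\mu-1}2,\qquad q=\frac{\sqrt3\mu+1}2.
\]
Since $1<p<q<2p$, the cone $\cC_\mu$ lies over a hexagon, one of whose sides joins $p$ to $q\exp(i\pi/3)$. The vertices move radially outwards as $\mu$ grows. Hence, with interiors taken among symmetric matrices,
\begin{equation}\label{e:nested}
\cC_{\mu_1}\setminus\{0\}\subset\operatorname{int}\cC_{\mu_2}\qquad\text{for }\sqrt3<\mu_1<\mu_2.
\end{equation}

Let $\tau_0,\tau_1$ be the unit vectors at angles $0$ and $\pi/6$. Let $\Sigma_0,\Sigma_1\in\cC$ be the matrices of trace $1$ with $\zeta=p$ and $\zeta=q\exp(i\pi/3)$. Then $\Sigma_i$ is diagonal in the basis $\tau_i,J\tau_i$. Its eigenvalue on $J\tau_i$ is $(1-p)/2$ or $(1-q)/2$ respectively, and so is negative. Define
\[
\kappa_1=\frac1p,\qquad\kappa_2=\frac1{\sqrt3}\Big(\frac2q-\frac1p\Big),\qquad
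M=\begin{pmatrix}1-\kappa_1&-\kappa_2\\-\kappa_2&1+\kappa_1\end{pmatrix}.
\]
Then $\br{M,\sigma}=(1-\kappa\cdot\zeta(\sigma))\tr\sigma$. This vanishes at $\Sigma_0$ and $\Sigma_1$ and is non-negative on $\cC$. Using $pq=(3\mu^2-1)/4$ and $q-p=1$, we find
\[
\det M=\frac{(\mu^2-3)(9\mu^2+5)}{(3\mu^2-1)^2},\qquad
\tau_0^TM\tau_1=\frac{\sqrt3}2-\frac{4\mu}{3\mu^2-1}.
\]
In particular $M$ is positive definite.

Let $S$ be the closed sector between $\tau_0$ and $\tau_1$. The angle of the sector $M^{1/2}S$ has cotangent $2\tau_0^TM\tau_1/\sqrt{\det M}$, so it equals $\alpha$. Up to a positive factor, $M^{-1}$ is obtained from $M$ by changing the sign of $\kappa$. The same computation then shows that $M^{-1/2}S$ has angle $\beta$. Put
\[
a(\mu)=1-\frac\beta\alpha\in(0,1),\qquad\text{so that}\qquad b(\mu)=\frac2{2-a(\mu)}.
\]

One conformal map gives both an expanding field and a stress field with this exponent.

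\begin{lemma}\label{l:fields}
Let $a=a(\mu)$. On $\R^2\setminus\{0\}$ there are a vector field $X$ and a function $\phi$, positively homogeneous of degrees $1-a$ and $a$, such that $X$ and $\nabla\phi$ are locally Lipschitz and the following hold off finitely many rays.
\begin{enumerate}
\item[(a)] The matrix $|x|^a\nabla X(x)$ lies in a compact set, each element of which has a non-zero symmetric part and a non-negative inner product with every element of $\cC_\mu$.
\item[(b)] The matrix $|x|^{2-a}J\nabla^2\phi(x)J^T$ lies in a compact subset of $\cC_\mu\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1-a)\alpha=\beta$, there is a constant $\lambda$ of modulus $1$ such that a branch of $G(z)=\lambda z^{1-a}$ maps $M^{1/2}S$ onto $M^{-1/2}S$. It sends the ray through $M^{1/2}\tau_i$ to the ray through $M^{-1/2}\tau_i$. For $x\in S\setminus\{0\}$ put
\[
z=M^{1/2}x,\qquad X(x)=M^{1/2}G(z),\qquad\phi(x)=\frac1a\re\big(\bar\lambda z^a\big).
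\]
The complex derivative of $\bar\lambda z^a/a$ is $1/G(z)$, so $\nabla\phi=X/|G(z)|^2$. On the ray through $\tau_i$, both $X$ and $\nabla\phi$ are therefore positive multiples of $\tau_i$.

The reflections in the two sides of $S$ generate the dihedral group of order $12$, which preserves $\cC_\mu$. Extend $X$ equivariantly and $\phi$ invariantly under this group. Because $X$ and $\nabla\phi$ are tangent to the sides of $S$, their extensions are continuous, and hence locally Lipschitz. It remains to check (a) and (b) in the closed sector $S$, with derivatives taken from inside. Compactness then follows from continuity and homogeneity.

The symmetric part of $\nabla X$ is $\re G'(z)\,M$, and $G'(z)=(1-a)G(z)/z$. On the two sides of $S$ we have $\re(G(z)/z)=X\cdot x/|z|^2>0$. Across the sector the argument of $G(z)/z$ changes monotonically by $\alpha-\beta<\pi$. So $\re G'>0$ throughout, which proves (a).

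Let $\Sigma=J\nabla^2\phi J^T$. As a function of $z$, $\phi$ is harmonic, so
\[
\br{M,\Sigma}=\det M\cdot\tr(M^{-1}\nabla^2\phi)=0.
\]
Homogeneity gives $\nabla^2\phi(x)x=(a-1)\nabla\phi(x)$. On the ray through $\tau_i$, this shows that $\Sigma$ is diagonal in the basis $\tau_i,J\tau_i$, with a negative eigenvalue on $J\tau_i$. The matrices diagonal in this basis and orthogonal to $M$ form a line, which contains $\Sigma_i$. Comparing signs, $\Sigma$ is a positive multiple of $\Sigma_i$ on that ray.

Finally, $\Sigma$ is a real-linear function of the complex number $z^{a-2}$. Across the sector the argument of this number changes monotonically by $(2-a)\alpha=\alpha+\beta<\pi$. So everywhere in $S\setminus\{0\}$, the matrix $\Sigma$ is a non-zero combination of $\Sigma_0$ and $\Sigma_1$ with non-negative coefficients. This proves (b).
\end{proof}

\subsection{Large friction}
The fields of Lemma~\ref{l:fields} lie on the boundaries of their cones. We make room for discretization by changing $\mu$ slightly, which accounts for the $\epsilon$ in the theorem.

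\begin{proof}[Proof of Theorem~\ref{t:friction}(ii)]
By Lemma~\ref{l:fricisolate}, $m\ge c$ and~\eqref{e:ldp} holds.

For the upper bound, fix $\mu'>\mu$, let $a=a(\mu')$, and take the field $X$ of Lemma~\ref{l:fields} for $\mu'$. A non-zero linear functional that is non-negative on a cone is positive on its interior. So by (a) and~\eqref{e:nested}, $|x|^a\nabla X$ lies almost everywhere in a compact subset of the cone $\cO$ belonging to $\mu$.

We smooth $X$ in two steps. First average $Q^TX(Qx)$ over rotations $Q$, with a smooth density supported near the identity. The resulting field $\tilde X$ is homogeneous and smooth away from $0$. If the support is small, $|x|^a\nabla\tilde X$ still lies in a compact subset of the open convex cone $\cO$.

Next convolve $\tilde X$ with a smooth compactly supported probability density, obtaining $X^*$. The derivative $\nabla\tilde X$ is locally integrable and has no singular part at $0$. Hence $\nabla X^*$ is an average of its values and lies in $\cO$ everywhere. At infinity $\nabla X^*=\nabla\tilde X+O(|x|^{-a-1})$, and homogeneity gives $|\nabla^iX^*|\le C\br x^{1-a-i}$ for $i\le2$. So $X^*$ satisfies the hypotheses of Lemma~\ref{l:discretize}. Lemma~\ref{l:upper}, applied to both struts of the contact, now gives
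\begin{equation}\label{e:fricupper}
P_{n,\sigma}(N>t)\le\exp\big(-ct^{b(\mu')}\big)\qquad\text{for }n,t\ge C.
\end{equation}

For the lower bound, fix $\sqrt3<\mu''<\mu$, now let $a=a(\mu'')$, and take the function $\phi$ of Lemma~\ref{l:fields} for $\mu''$. Let $\cU$ be the open convex cone of symmetric $H$ with $JHJ^T\in\operatorname{int}\cC_\mu$. By (b) and~\eqref{e:nested}, $|x|^{2-a}\nabla^2\phi$ lies almost everywhere in a compact subset of $\cU$. Since $a>0$, the Hessian is locally integrable and has no singular part at $0$. The same two smoothing steps therefore give a smooth function $\phi^*$ such that
\[
|\nabla^i\phi^*(x)|\le C\br x^{a-i}\qquad(0\le i\le3),
\]
and such that $H(x)=\br x^{2-a}\nabla^2\phi^*(x)$ stays in a compact subset of $\cU$.

Every matrix in $\operatorname{int}\cC_\mu$ is the stress of a strictly positive balanced $\Lambda$-periodic network, because it remains in $\cC_\mu$ after we subtract the stress of a small constant network. By Lemma~\ref{l:quadratic}, for every $H\in\cU$ there is thus $\theta$ with $g(H,\theta)>0$. This condition is open in $H$ and convex in $\theta$, so a partition of unity gives a smooth choice $\theta(H)$. For a large constant $R$, define a potential at the contacts parallel to $u_k$ by
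\[
\psi(x)=R^2\phi^*(x/R)+\br{x/R}^{a-2}\theta_k(H(x/R)).
\]
With $z=x_e/R$, formula~\eqref{e:NT} and Taylor's theorem give
\[
g^\psi_e=\br z^{a-2}\Big(g\big(H(z),\theta(H(z))\big)_e+O(1/R)\Big)
\]
uniformly in $e$. Fix $R$ so large that $g^\psi>0$ everywhere. The potential $\psi$ has order $a$.

Let $\chi\ge0$ be smooth, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. For large $r$, let $g$ be the move with potential $\chi(x/r)\psi(x)$. It is supported in $B_{3r}$. By~\eqref{e:cutoff} with $\delta=O(1)$,
\[
g\ge-Cr^{a-2},\qquad g_{e_0}=g^\psi_{e_0}>0.
\]
A constant multiple of $r^{2-a}g$ satisfies the hypothesis of Lemma~\ref{l:lower}. Since $N\ge f_{e_0}$ for either strut $e_0$ of the contact,
\begin{equation}\label{e:friclower}
P_{n,\sigma}(N>t)\ge\exp\big(-Ct^{b(\mu'')}\big)\qquad\text{for }C\le t\le cn^{2-a}.
\end{equation}
As $2-a>1$, this range includes all $n\ge t\ge t_0$ for large $t_0$. The function $b$ is continuous, so the theorem follows from~\eqref{e:fricupper} and~\eqref{e:friclower} on taking $\mu'$ and $\mu''$ close to $\mu$.
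\end{proof}

\end{document}
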